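\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{bm}

\numberwithin{equation}{section}

\DeclareMathOperator{\Realpart}{Re}
\DeclareMathOperator{\Imagpart}{Im}
\newcommand{\Fd}{\dot{\cal F}}
\newcommand{\kp}{{\bf k}_\perp}
\newcommand{\by}{{\bf y}}

\title{Which spatially extended detectors\\ see a thermal Unruh spectrum?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a rigid, uniformly accelerated detector of arbitrary spatial profile, coupled to a massless scalar field in the Minkowski vacuum. Profiles confined to the Rindler wedge are known to respond thermally. So does Schlicht's Lorentz-function profile, which leaks past the horizon, and Kolekar asked whether any other leaking profile does. We show that (i) a thermal response, even at high frequencies only, forces the profile to be real analytic behind the horizon, so that a detector of bounded size or of narrow aperture is thermal if and only if it does not leak; (ii) a non-negative profile registers the Unruh temperature if and only if it does not leak, no lower temperature can occur, and every higher temperature is realised exactly by an infinite-dimensional family of positive leaking profiles; and (iii) the Lorentz function is the only non-negative isotropic profile that leaks and stays thermal over an interval of accelerations. Explicit examples show that (iii) fails for anisotropic profiles, and also at a single acceleration.
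\end{abstract}

\section{Introduction}

A pointlike detector carried through the Minkowski vacuum with constant proper acceleration $g$ makes upward and downward transitions in the Boltzmann ratio for the temperature $T_U=g/(2\pi)$. This is the Unruh effect \cite{Fulling,Davies,Unruh}, reviewed in \cite{Takagi,Crispino}. A detector of nonzero size couples to the field through a spatial profile in its rest frame. The Rindler horizon lies a distance $1/g$ behind the detector, and the profile may or may not reach past it. We say that the profile \emph{leaks} in the first case and is \emph{confined} in the second.

Confined detectors are well understood. De Bi\`evre and Merkli \cite{DBM} proved return to equilibrium at $T_U$. Detailed balance for general profiles in the wedge was obtained in \cite{LeeFuentes,Kolekar}, and Perche \cite{Perche} extended it to sufficiently localised detectors coupled to arbitrary field operators, also in curved spacetime. These results give sufficient conditions for thermality.

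For leaking profiles we know only of examples. Schlicht \cite{Schlicht} introduced the Lorentz-function profile as a regulator, and its zero-size limit was studied further in \cite{Langlois,LoukoSatz}. Kolekar \cite{Kolekar} noticed that at nonzero size this profile obeys detailed balance at a temperature above $T_U$, found that a direction-dependent variant does not, and traced both facts to the leak. He regarded the first as a coincidence, and left open whether other leaking profiles can be thermal or whether every departure from the Lorentz function destroys thermality.

In this paper we answer that question and obtain necessary conditions for thermality. A profile will be any nonzero real function in $L^1(\mathbb R^3)\cap L^2(\mathbb R^3)$, and \emph{thermal} will mean that detailed balance holds at all frequencies with one finite positive temperature. We prove the following.
\begin{itemize}
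\item[(i)] A thermal profile is real analytic behind the horizon. The same holds if the detailed balance temperature merely stays positive and bounded at high frequency. Hence a profile that vanishes on some open set behind the horizon is thermal if and only if it is confined.
\item[(ii)] A non-negative profile is thermal at $T_U$ if and only if it is confined. The temperatures of non-negative leaking thermal profiles fill exactly the interval $(T_U,\infty)$, and each is attained by an infinite-dimensional convex cone of profiles.
\item[(iii)] A non-negative isotropic profile that leaks and is thermal at uncountably many values of $g$, for instance on an interval, is a multiple of a Lorentz function.
\end{itemize}

A related body of work connects localisation in a wedge with analyticity in the boost parameter \cite{BW,BGL}, and we borrow this idea from it. There, a one-particle vector is localised in the wedge when it continues analytically through a strip of width $\pi$ and its two boundary values are conjugate. Detailed balance supplies much less: it constrains only a norm, and the strip may be arbitrarily thin.

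Section \ref{sec:rate} expresses the transition rate of an arbitrary profile through two amplitudes, one for each side of the horizon, and recovers the known results.

In section \ref{sec:leak} we prove (i), apply it to direction-sensitive detectors, and establish the temperature bound in (ii).

Section \ref{sec:examples} constructs the new thermal profiles that complete (ii), and section \ref{sec:unique} proves (iii). We discuss the results in section \ref{sec:disc}.

\section{Arbitrary spatial profile on the Rindler trajectory}\label{sec:rate}

In this section we recall the smeared Unruh-DeWitt detector \cite{Unruh,DeWitt,Schlicht} and put its transition rate in a form valid on both sides of the horizon.

Let $\phi$ be a massless scalar field in four-dimensional Minkowski spacetime, in the vacuum state. Set $\ell=1/g$. The point with Fermi-Walker coordinates $(\tau,\bm\xi)$ about the Rindler trajectory has Minkowski coordinates $(x\sinh g\tau,\,x\cosh g\tau,\,\by)$, where $x=\ell+\xi^1$ and $\by=(\xi^2,\xi^3)$. Given a profile $f(\bm\xi)$, write $\rho(x,\by)=f(x-\ell,\by)$. The detector couples linearly to
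\begin{equation}
\phi(\tau)=\int dx\,d^2y\;\rho(x,\by)\,\phi(x\sinh g\tau,\,x\cosh g\tau,\,\by)\ .
\end{equation}
The profile is confined if $\rho=0$ almost everywhere in $x<0$. Up to a constant, the leading-order transition rate at energy gap $\omega$ is
\begin{equation}
\Fd(\omega)=2\Realpart\int_0^\infty d\tau\,e^{-i\omega\tau}\,\langle0|\phi(\tau)\phi(0)|0\rangle\ ,
\label{rate}
\end{equation}
with an exponential convergence factor understood if needed. The profile is thermal at temperature $1/\beta$ if
\begin{equation}
\Fd(-\omega)=e^{\beta\omega}\Fd(\omega)\quad\text{for all real }\omega\ ,\qquad 0<\beta<\infty\ .
\label{balance}
\end{equation}
We use the dimensionless variables $s=g\tau$, $\nu=\omega/g$ and $b=g\beta$, so that $T_U$ corresponds to $b=2\pi$. The letter $C$ denotes constants.

Parametrise the null momenta as $(\kappa\cosh\theta,\kappa\sinh\theta,\kp)$ with $\kappa=|\kp|$. Then $d^3k/|{\bf k}|=d^2k_\perp d\theta$. Define
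\begin{equation}
\tilde\rho(x,\kp)=\int d^2y\,e^{i\kp\cdot\by}\rho(x,\by)\ ,\qquad
\psi(\theta,\kp)=\int dx\,e^{i\kappa x\sinh\theta}\tilde\rho(x,\kp)\ .
\end{equation}
The Fourier transform of $\rho$ is bounded and square integrable, so $\psi\in L^2(d^2k_\perp d\theta)$. The plane wave expansion of $\phi$ gives
\begin{equation}
V(s):=16\pi^3\langle0|\phi(s/g)\phi(0)|0\rangle
=\int d^2k_\perp d\theta\;\psi(\theta-s,\kp)\,\overline{\psi(\theta,\kp)}\ .
\label{V}
\end{equation}
By Plancherel's theorem, the Fourier transform $\int ds\,e^{-i\nu s}V(s)$ is the integrable function
\begin{equation}
R(\nu)=\|\Psi(\nu,\cdot)\|^2\ ,\qquad
\Psi(\nu,\kp)=\int d\theta\,e^{i\nu\theta}\psi(\theta,\kp)\ ,
\label{R}
\end{equation}
where the norm is that of $L^2(d^2k_\perp)$.

To evaluate $\Psi$ we use the integral that underlies the usual Rindler mode decomposition \cite{Takagi,Crispino}. For $z>0$,
\begin{equation}
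\lim_{T\to\infty}\int_{-T}^Td\theta\,e^{i\nu\theta\pm iz\sinh\theta}=2e^{\mp\pi\nu/2}K_{i\nu}(z)\ .
\end{equation}
This follows by moving the contour to $\Imagpart\theta=\pm\pi/2$, which also bounds the truncated integral by $e^{\pi|\nu|/2}(2K_0(z)+\pi)$. Let
\begin{equation}
m(\kp)=\int dx\,K_0(\kappa|x|)\,|\tilde\rho(x,\kp)|\ ,\qquad
N(\kp)^2=\int dx\,|\tilde\rho(x,\kp)|^2\ .
\end{equation}
The Cauchy-Schwarz inequality gives $m\le C\kappa^{-1/2}N$. For $\kappa<1$, the bound $K_0(z)\le1+\max(0,-\ln z)$ gives $m\le C(1+|\ln\kappa|+N)$. Since $N$ is square integrable, so is $m$. Dominated convergence now yields
\begin{align}
\Psi&=2\left(e^{-\pi\nu/2}A_++e^{\pi\nu/2}A_-\right) ,\label{split}\\
A_\pm(\nu,\kp)&=\int_{\pm x>0}dx\,K_{i\nu}(\kappa|x|)\,\tilde\rho(x,\kp)\ .
\end{align}
The amplitudes $A_\pm$ are even in $\nu$. As $|K_{i\nu}|\le K_0$, they are also continuous in $\nu$ with values in $L^2(d^2k_\perp)$. Thus $R$ is continuous, and \eqref{rate} exists at every frequency and equals
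\begin{equation}
\Fd(\omega)=\frac{R(\nu)}{16\pi^3g}
=\frac{1}{4\pi^3g}\left\|e^{-\pi\nu/2}A_++e^{\pi\nu/2}A_-\right\|^2 .
\label{master}
\end{equation}
Condition \eqref{balance} says that $e^{b\nu/2}R(\nu)$ is even. For a confined profile $A_-=0$, and we recover thermality at $T_U$.

The Lorentz function
\begin{equation}
f_\epsilon(\bm\xi)=\frac{1}{\pi^2}\frac{\epsilon}{(|\bm\xi|^2+\epsilon^2)^2}\ ,\qquad\epsilon>0\ ,
\end{equation}
has Fourier transform $e^{-\epsilon|{\bf k}|}$. Writing $\ell+i\epsilon=re^{i\delta}$, we have
\begin{equation}
\psi=e^{i\kappa r\sinh(\theta+i\delta)}\ ,\qquad
\Psi=2e^{(\delta-\pi/2)\nu}K_{i\nu}(\kappa r)\ .
\label{lorentz}
\end{equation}
It is therefore thermal with $b=2\pi-4\tan^{-1}(g\epsilon)$, as found in \cite{Kolekar}. Later we shall need the integral \cite[6.521.3]{GR}
\begin{equation}
\int d^2k_\perp\,K_{i\nu}(\kappa r)K_{i\nu}(\kappa r')
=\frac{2\pi^2}{\sinh\pi\nu}\,\frac{\sin\bigl(\nu\ln(r/r')\bigr)}{r^2-r'^2}\ ,
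\label{KK}
\end{equation}
whose value at $r'=r$ is $\pi^2\nu/(r^2\sinh\pi\nu)$.

\section{Profiles that leak past the horizon}\label{sec:leak}

In this section we derive the conditions that thermality imposes on the part of the profile in $x<0$.

\subsection{Analyticity behind the horizon}\label{sec:analytic}

Suppose that for some $\beta>0$
\begin{equation}
\Fd(\omega)\le e^{-\beta\omega}\Fd(-\omega)\quad\text{for all sufficiently large }\omega\ .
\label{weak}
\end{equation}
We shall show that $\rho$ agrees almost everywhere in $x<0$ with a real analytic function.

Since $R$ is integrable, \eqref{weak} gives $\int e^{b\nu}R(\nu)\,d\nu<\infty$. By the Paley-Wiener theorem, for almost every $\kp$ the function $\psi(\cdot,\kp)$ is the boundary value of a function of Hardy class $H^2$ in the strip $0<\Imagpart\theta<b/2$. Fix $0<\eta<\min(b/2,\pi/2)$. Then $\psi(\theta+i\eta,\kp)$ has Fourier transform $e^{\eta\nu}\Psi$, and so belongs to $L^2(d^2k_\perp d\theta)$.

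Let $j(x)$ be smooth with compact support in $x<0$, and put $\hat\jmath(k_x)=\int dx\,e^{-ik_xx}j(x)$. Parseval's formula reads
\begin{equation}
\int dx\,j(x)\tilde\rho(x,\kp)=\frac1{2\pi}\int d\theta\,\kappa\cosh\theta\;\hat\jmath(\kappa\sinh\theta)\,\psi(\theta,\kp)\ .
\end{equation}
The entire function $\hat\jmath$ decreases faster than any power in the closed upper half-plane. For $0\le\Imagpart\theta\le\eta$ the point $\kappa\sinh\theta$ lies in that half-plane, with modulus at least $\kappa|\sinh\Realpart\theta|$. We may therefore move the contour to $\Imagpart\theta=\eta$. As $j$ is arbitrary, inverting the transverse Fourier transform gives, almost everywhere in $x<0$,
\begin{equation}
\rho(x,\by)=\int\frac{d^2k_\perp d\theta}{(2\pi)^3}\,\kappa\cosh(\theta+i\eta)\,
e^{-i\kappa x\sinh(\theta+i\eta)-i\kp\cdot\by}\,\psi(\theta+i\eta,\kp)\ ,
\label{inversion}
\end{equation}
provided that the integral converges absolutely.

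To check this, allow $x$ and $\by$ to be complex, with
\begin{equation}
-\Realpart x\,\sin\eta-|\Imagpart x|-|\Imagpart\by|\ \ge\ c\ >\ 0\ .
\end{equation}
The factor multiplying $\psi$ in \eqref{inversion} is then at most $\kappa\cosh\theta\,e^{-c\kappa\cosh\theta}$ in modulus. The squared $L^2$ norm of this bound is $Cc^{-4}\int d\theta/\cosh^2\theta<\infty$. By the Cauchy-Schwarz inequality the integrand has an integrable majorant. Hence \eqref{inversion} holds and defines a holomorphic function in a complex neighbourhood of the half-space $x<0$, as claimed.

A real analytic function that vanishes on an open subset of a half-space vanishes on all of it. This proves (i).

\subsection{Bounded, direction-sensitive and Gaussian profiles}\label{sec:aperture}

By (i), a profile of bounded support is either confined, and thermal at $T_U$, or it violates \eqref{weak} for every $\beta>0$. The size of the leak plays no role.

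Next consider a direction-sensitive profile $f=w(\bm\xi/|\bm\xi|)f_\epsilon(\bm\xi)$. Let $w$ be bounded, positive inside a cone of half-angle $\Delta<\pi/2$ and zero outside it, and let the axis of the cone make an angle $\Theta_0$ with the acceleration. This profile always vanishes on an open set behind the horizon, and it leaks precisely when the cone contains a backward direction. Thus, for every $g$ and $\epsilon$,
\begin{equation}
f\ \text{is thermal}\quad\Longleftrightarrow\quad\Theta_0+\Delta\le\pi/2\ .
\label{cone}
\end{equation}
When \eqref{cone} holds the temperature is $T_U$. Otherwise no finite positive temperature emerges even as $\omega\to\infty$.

This differs from the direction-dependent model of \cite{Kolekar}, where a temperature does emerge at high frequency. The reason is that the mode integral there is evaluated with $\Theta_0$ measured from the wave vector of each mode. The resulting form factor is $\frac14(1-\epsilon'|{\bf k}|)e^{-\epsilon'|{\bf k}|}$ with $\epsilon'=\epsilon|\cos\Theta_0|$. It is the Fourier transform of $\frac14\partial_{\epsilon'}(\epsilon'f_{\epsilon'})$, which is isotropic and analytic, so there is no conflict with (i). Criterion \eqref{cone} concerns an aperture fixed in the detector's frame.

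Analyticity alone does not ensure thermality. For the normalised isotropic Gaussian of width $\sigma$, the function $\psi$ is entire in $\theta$ and
\begin{equation}
|\psi(\theta+i\eta,\kp)|^2=\exp\Bigl[-2\kappa\ell\cosh\theta\sin\eta-\tfrac12\sigma^2\kappa^2(1+\cosh2\theta\cos2\eta)\Bigr]\ .
\end{equation}
For $|\eta|<\pi/4$ this is integrable, locally uniformly in $\eta$, because $1+\cosh2\theta\cos2\eta\ge2\cos2\eta\cosh^2\theta$. For $\pi/4<|\eta|<\pi/2$ it diverges as $|\theta|\to\infty$. By the Paley-Wiener theorem, the set of $\gamma$ with $\int e^{\gamma\nu}R\,d\nu<\infty$ is an interval with endpoints $\pm\pi/2$. Detailed balance would make this set invariant under $\gamma\to b-\gamma$, which is impossible for $b>0$. The Gaussian is therefore not thermal for any $g$ and $\sigma$.

\subsection{Temperature of a non-negative profile}\label{sec:temp}

We now show that a non-negative leaking profile fails to register $T_U$ already at zero frequency. From \eqref{split},
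\begin{equation}
R(-\nu)-R(\nu)=8\sinh(\pi\nu)\left(\|A_+\|^2-\|A_-\|^2\right) .
\label{odd}
\end{equation}
The function $K_0(\kappa|x|)$ is the transverse Fourier transform of $[2\pi(x^2+|\by|^2)]^{-1}$ \cite[6.532.4]{GR}. Hence $A_\pm(0,\cdot)$ is the Fourier transform of
\begin{equation}
B_\pm(\by)=\frac1{2\pi}\int_{\pm x>0}dx\,d^2y'\,\frac{\rho(x,\by')}{x^2+|\by-\by'|^2}\ \ge0\ .
\end{equation}
To justify this, first remove a slab about $x=0$ and then shrink the slab, using the majorant $m$ for $A_\pm$ and monotone convergence for $B_\pm$.

At $\nu=0$ we thus have $(A_+,A_-)\ge0$ and $R(0)>0$, and $A_-$ vanishes only if the profile is confined. By continuity, \eqref{odd} gives
\begin{equation}
\lim_{\omega\to0}\frac1\omega\ln\frac{\Fd(-\omega)}{\Fd(\omega)}
=\frac{2\pi}{g}\,\left.\frac{\|A_+\|^2-\|A_-\|^2}{\|A_+\|^2+\|A_-\|^2+2(A_+,A_-)}\right|_{\nu=0}\le\frac{2\pi}g\ ,
\label{beta0}
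\end{equation}
with equality if and only if the profile is confined. For a thermal profile the left side is $\beta$. A non-negative leaking thermal profile therefore has a temperature strictly above $T_U$.

\section{Thermal profiles beyond the Lorentz function}\label{sec:examples}

In this section we construct positive leaking profiles that satisfy \eqref{balance} exactly.

\subsection{Spatially anisotropic profiles}

Fix $0<\delta<\pi/2$. Let $\mu$ be any nonzero finite positive measure in the variables $(r,\by_0)\in(0,\infty)\times\mathbb R^2$, with $r$ bounded away from zero on its support. Define
\begin{equation}
\rho(x,\by)=\int d\mu(r,\by_0)\;f_{r\sin\delta}(x-r\cos\delta,\;\by-\by_0)\ .
\label{family}
\end{equation}
This superposes Lorentz functions whose widths are proportional to their distances from the horizon. It is bounded, integrable and everywhere positive. By \eqref{lorentz},
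\begin{equation}
R(\nu)=4e^{(2\delta-\pi)\nu}\left\|\int d\mu(r,\by_0)\,e^{i\kp\cdot\by_0}K_{i\nu}(\kappa r)\right\|^2 .
\label{familyrate}
\end{equation}
The norm is even in $\nu$. Hence, whatever $\mu$ is, the profile is thermal at
\begin{equation}
T=\frac{g}{2\pi-4\delta}\ .
\end{equation}
As $\delta$ varies, $T$ takes every value in $(T_U,\infty)$. At fixed $\delta$ the profiles \eqref{family} form a convex cone, which is infinite-dimensional because distinct translates of a Lorentz function are linearly independent. Together with section \ref{sec:temp}, this proves (ii).

A special case is the transverse superposition
\begin{equation}
f(\bm\xi)=\int d\mu(\by_0)\,f_\epsilon\bigl(\xi^1,(\xi^2,\xi^3)-\by_0\bigr)\ .
\label{transverse}
\end{equation}
This profile does not depend on $g$, and it is thermal at every $g$, with $\delta=\tan^{-1}(g\epsilon)$.

\subsection{Spatially isotropic profiles}

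Fix $g$ and two different widths $\epsilon_1,\epsilon_2$, and write $\ell+i\epsilon_j=r_je^{i\delta_j}$. Consider the positive isotropic profile
\begin{equation}
f=r_1f_{\epsilon_1}+r_2f_{\epsilon_2}\ .
\label{two}
\end{equation}
By \eqref{KK}, the norm of $rK_{i\nu}(\kappa r)$ is independent of $r$. The two diagonal terms in $R$ therefore combine into a hyperbolic cosine:
\begin{equation}
R(\nu)=\frac{8\pi^2e^{(\delta_1+\delta_2-\pi)\nu}}{\sinh\pi\nu}
\left[\nu\cosh\bigl((\delta_1-\delta_2)\nu\bigr)+\frac{2r_1r_2\sin\bigl(\nu\ln(r_1/r_2)\bigr)}{r_1^2-r_2^2}\right] .
\end{equation}
Apart from the exponential this is even in $\nu$. So \eqref{two} is thermal with $b=2\pi-2\delta_1-2\delta_2$, although it is not a multiple of a Lorentz function. Its weights, however, have been tuned to the acceleration.

\section{Uniqueness of the Lorentz-function profile}\label{sec:unique}

In this section we prove (iii), which shows that such tuning cannot be avoided.

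Let $f\ge0$ be isotropic, independent of $g$, and normalised to unit integral. Let ${\cal S}$ be the set of $\ell=1/g$ at which $f$ leaks and is thermal, and assume that ${\cal S}$ is uncountable. We can then choose $\ell_1\in{\cal S}$ such that ${\cal S}$ has an accumulation point in $(\ell_1,\infty)$.

By section \ref{sec:leak} and isotropy, $f$ has unbounded support and is real analytic for $|\bm\xi|>\ell_1$. Introduce its one-dimensional marginal and its Fourier transform,
\begin{equation}
p(t)=2\pi\int_{|t|}^\infty d\xi\,\xi f(\xi)\ ,\qquad h(k)=\int dt\,p(t)e^{ikt}\ .
\end{equation}
The probability density $p$ is even, strictly positive, non-increasing in $|t|$, and analytic for $|t|>\ell_1$. The function $h$ is real and bounded. Since $f\in L^2$ we have $kh\in L^2$, so $h$ is integrable and $p$ is bounded and continuous. Showing the dependence on $\ell$ explicitly,
\begin{equation}
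\psi_\ell(\theta,\kp)=e^{i\kappa\ell\sinh\theta}\,h(\kappa\cosh\theta)\ .
\label{psiiso}
\end{equation}

We first extend detailed balance to all $\ell>\ell_1$. We then use the late-time Wightman function to show that $h$ continues from $k\ge0$ to an entire function. This justifies an expansion in $g$, whose first two terms determine $h$.

\subsection{Continuation in the acceleration}\label{sec:cont}

The argument rests on the behaviour of translations into the wedge under complex boosts, familiar from \cite{Borchers,BGL}. Choose $\eta$ for $\psi_{\ell_1}$ as in section \ref{sec:analytic}. For $\ell>\ell_1$ the factor $e^{i\kappa(\ell-\ell_1)\sinh\theta}$ is bounded and holomorphic in $0<\Imagpart\theta<\pi$. Hence $e^{\eta\nu}\Psi_\ell$ is the Fourier transform of
\begin{equation}
e^{i\kappa(\ell-\ell_1)\sinh(\theta+i\eta)}\,\psi_{\ell_1}(\theta+i\eta,\kp)\ .
\label{shifted}
\end{equation}
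The argument of $\sinh(\theta+i\eta)$ lies in $[\eta,\pi-\eta]$. So the exponential has modulus at most one for all complex $\ell$ with $|\arg(\ell-\ell_1)|<\eta$, and \eqref{shifted} is a holomorphic $L^2$-valued function in this sector. By \eqref{R}, the map $\ell\mapsto R_\ell$ is real analytic on $(\ell_1,\infty)$ with values in $L^1(-n,n)$, for every $n$.

Define a real number $b(\ell)$ by
\begin{equation}
\int_{-1}^1d\nu\,\nu\,e^{b(\ell)\nu/2}R_\ell(\nu)=0\ .
\end{equation}
We know that $R_\ell$ is continuous and non-negative, with $R_\ell(0)>0$. The integral therefore has a strictly positive derivative in $b$ and takes both signs. So $b(\ell)$ exists, is unique, and is analytic by the implicit function theorem. On ${\cal S}$ it equals $g\beta$.

The analytic $L^1(-n,n)$-valued function $\ell\mapsto R_\ell(-\nu)-e^{b(\ell)\nu}R_\ell(\nu)$ thus vanishes on a set with an accumulation point in $(\ell_1,\infty)$. We conclude that
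\begin{equation}
R_\ell(-\nu)=e^{b(\ell)\nu}R_\ell(\nu)\qquad\text{for all real }\nu\text{ and all }\ell>\ell_1\ .
\label{allell}
\end{equation}
The sign of $b(\ell)$ will not matter.

\subsection{Late-time Wightman function}

For $\Realpart z>0$ define
\begin{equation}
L(z)=\int_0^\infty dk\,e^{-zk}h(k)=\int dt\,\frac{p(t)}{z-it}\ .
\label{L}
\end{equation}
We have $\Realpart L>0$, also on the boundary, where $\Realpart L(iY)=\pi p(Y)$. Since $p$ is analytic for $|t|>\ell_1$, deforming the $t$ contour continues $L$ across the two rays $z=iY$, $|Y|>\ell_1$.

Fix $\ell>\ell_1$ and $s>0$. Insert \eqref{psiiso} in \eqref{V} and change variables to $k_1=\kappa\cosh(\theta-s)$ and $k_2=\kappa\cosh\theta$, for which $dk_1dk_2=\kappa\sinh s\,d\kappa\,d\theta$. With $q=e^{-s}$ and $X=\ell\tanh(s/2)$, we get
\begin{align}
\frac{\sinh s}{2\pi}\,V(s)&=\int_{q<k_1/k_2<1/q}dk_1dk_2\;h(k_1)h(k_2)\,e^{-iX(k_1+k_2)}\notag\\
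&=L(iX)^2-2\int_0^qdu\,M\bigl(u,(1+u)X\bigr)\ ,
\label{Viso}
\end{align}
where $k_1,k_2>0$ and
\begin{equation}
M(u,Y)=\int_0^\infty dk\,k\,h(k)h(uk)e^{-iYk}=\int dt\,p_u(t)\,D(Y-t)\ .
\end{equation}
Here $p_u(t)=p(t/u)/u$, and $D(Y)=\int_0^\infty dk\,k\,h(k)e^{-iYk}$ is an $L^2$ Fourier transform. Near $Y=\ell$ it equals the continuous function $-L'(iY)$.

Monotonicity of $p$ gives $p_u(t)\le1/(2|t|)$. For any $c>0$, therefore,
\begin{equation}
\int_{|t|>c}dt\,p_u^2\le\frac1{2c}\int_{|t|>c}dt\,p_u\longrightarrow0\qquad(u\to0)\ .
\end{equation}
By the Cauchy-Schwarz inequality the contribution of $|t|>c$ to $M$ tends to zero, uniformly in $Y$. Hence $M(u,Y)\to-L'(i\ell)$ as $(u,Y)\to(0,\ell)$. Using $X=\ell-2q\ell+O(q^2)$ in \eqref{Viso}, we find as $s\to\infty$
\begin{align}
V(s)&=c_1e^{-s}+c_2e^{-2s}+o(e^{-2s})\ ,\label{late}\\
c_1&=4\pi L^2\ ,\qquad c_2=8\pi L'\,(1-2zL)\qquad\text{at }z=i\ell\ .\notag
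\end{align}

Since $V(-s)=\overline{V(s)}$, the expansion \eqref{late} continues $R_\ell$ meromorphically to $|\Imagpart\nu|<2$. For $n=1,2$ it gives
\begin{equation}
\lim_{\gamma\uparrow n}(n-\gamma)R_\ell(i\gamma)=c_n\ ,\qquad
\lim_{\gamma\uparrow n}(n-\gamma)R_\ell(-i\gamma)=\overline{c_n}\ .
\end{equation}
Relation \eqref{allell} continues to the same strip, so $\overline{c_n}=e^{inb(\ell)}c_n$. The unknown temperature cancels from $c_2/c_1^2$, which must be real. In other words, the function
\begin{equation}
Q(z)=\frac{L'(z)\bigl(1-2zL(z)\bigr)}{L(z)^4}\ ,
\label{Q}
\end{equation}
holomorphic in $\Realpart z>0$, is real at $z=i\ell$ for all $\ell>\ell_1$. It also satisfies $Q(\bar z)=\overline{Q(z)}$. By Schwarz reflection in the imaginary axis, $Q$ extends to an even holomorphic function on $|z|>\ell_1$.

We next bound $Q$ at infinity. For $\Realpart z>0$ and $|z|\ge1$, \eqref{L} gives
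\begin{equation}
|L|\le\frac1{\Realpart z}\ ,\qquad|L'|\le\frac1{(\Realpart z)^2}\ ,\qquad|L|\ge\Realpart L\ge\frac{\Realpart z}{C|z|^2}\ .
\end{equation}
Thus $|Q|\le C|z|^9/|\Realpart z|^7$ for large $|z|$, in both half-planes. On the circle $|z'-z|=|z|/2$ the mean of $\ln|\Realpart z'|$ is at least $\ln(|z|/4)$. Subharmonicity of $\ln|Q|$ therefore improves the bound to $Q=O(|z|^2)$. On the positive axis $zL\to1$ and $z^2L'\to-1$, so $Q/z^2\to1$. As $Q$ is even, $Q=z^2+Q_0(z)$ with $Q_0$ holomorphic at infinity.

Now write $1/L=z+v(z)$. Then \eqref{Q} reads $Q=(1+v')(z^2-v^2)$, that is,
\begin{equation}
v'=\frac{Q_0+v^2}{z^2-v^2}\ .
\label{ode}
\end{equation}
On the positive axis $v$ is real and $o(z)$, so $(\tan^{-1}v)'=O(z^{-2})$. Hence $\tan^{-1}v$ converges, with error $O(1/z)$. A limit $\pm\pi/2$ would give $|v|\ge z/C$, contradicting $v=o(z)$. So $v$ has a finite limit $v_\infty$. In the variable $\zeta=1/z$, \eqref{ode} becomes
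\begin{equation}
\frac{dv}{d\zeta}=-\frac{Q_0(1/\zeta)+v^2}{1-\zeta^2v^2}\ ,
\end{equation}
whose right side is holomorphic near $(\zeta,v)=(0,v_\infty)$. By existence and uniqueness for this initial value problem, $v$ is holomorphic at $\zeta=0$.

It follows that $L$ extends holomorphically to $|z|\ge r_0$ for some $r_0$, with $L=1/z+O(z^{-2})$. For a function $\Phi(a)$ holomorphic on $|a|\le r_0$, set
\begin{equation}
\langle\Phi\rangle=\frac1{2\pi i}\oint_{|z|=r_0}dz\,L(z)\,\Phi(-z)\ ,\qquad H(k)=\langle e^{-ak}\rangle\ .
\label{H}
\end{equation}
The function $H$ is entire, obeys $|H(k)|\le Ce^{r_0|k|}$, and has Laplace transform $L$. Hence $H(k)=h(k)$ for $k\ge0$. We have thus written the form factor as a superposition of Lorentz form factors of bounded complex width $a$.

\subsection{Small accelerations}

Since $H$ is bounded on the positive axis, the Phragm\'en-Lindel\"of theorem in the first and fourth quadrants gives $|H(k)|\le Ce^{r_0|\Imagpart k|}$ for $\Realpart k\ge0$. Take $\ell>\max(r_0,\ell_1)$. Then
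\begin{equation}
|\psi_\ell(\theta+i\eta,\kp)|\le Ce^{-\kappa(\ell-r_0)\cosh\theta\sin\eta}\ ,\qquad0\le\eta\le\pi/2\ ,
\end{equation}
and the contour in \eqref{R} can be moved to $\Imagpart\theta=\pi/2$. This gives
\begin{equation}
\Psi_\ell=\langle\Psi^{(a)}\rangle\ ,\qquad
\Psi^{(a)}=e^{-\pi\nu/2}\int d\theta\,e^{i\nu\theta-\kappa(\ell\cosh\theta+ia\sinh\theta)}\ .
\end{equation}
The function $\Psi^{(a)}$ is holomorphic for $|a|<\ell$ and bounded by $2e^{-\pi\nu/2}K_0(\kappa(\ell-|a|))$. For real $a$ it equals the amplitude $\Psi$ in \eqref{lorentz}, with $re^{i\delta}=\ell+ia$.

The amplitude $\Psi_\ell$ is real, because $\psi_\ell(-\theta,\kp)=\overline{\psi_\ell(\theta,\kp)}$. Hence $R_\ell=\langle\!\langle\int d^2k_\perp\Psi^{(a)}\Psi^{(a')}\rangle\!\rangle$, where the double bracket applies \eqref{H} to both $a$ and $a'$. We evaluate the integral by \eqref{KK} for real $a,a'$ and continue analytically to $|a|,|a'|<\ell$. The result is
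\begin{equation}
\Fd(\omega)=\frac{\omega}{2\pi}\,\frac{Z(g,\omega)}{e^{2\pi\omega/g}-1}\ ,\qquad Z=\langle\!\langle G\rangle\!\rangle\ ,
\label{Z}
\end{equation}
with
\begin{equation}
G=e^{\frac\omega g\left(\tan^{-1}ga+\tan^{-1}ga'\right)}\;
\frac{2}{g\omega(a^2-a'^2)}\,\sin\left(\frac{\omega}{2g}\ln\frac{1+g^2a^2}{1+g^2a'^2}\right) .
\end{equation}
The singularities at $g=0$, $\omega=0$ and $a^2=a'^2$ are removable. So $Z$ is jointly holomorphic near $g=\omega=0$, with $Z(0,0)=1$. Expanding in $g$,
\begin{align}
G&=e^{\omega(a+a')}\left[1-g^2P+O(g^4)\right] ,\notag\\
P&=\frac\omega3(a^3+a'^3)+\frac12(a^2+a'^2)+\frac{\omega^2}{24}(a^2-a'^2)^2\ ,
\end{align}
and therefore
\begin{equation}
\ln Z=2\ln H(-\omega)-g^2\,\frac{\langle\!\langle Pe^{\omega(a+a')}\rangle\!\rangle}{H(-\omega)^2}+O(g^4)\ .
\label{lnZ}
\end{equation}

The Planck factor in \eqref{Z} obeys detailed balance by itself. So \eqref{allell} says that the part of $\ln Z$ odd in $\omega$ is linear in $\omega$, for all small $g>0$. The same must then hold for each coefficient in \eqref{lnZ}.

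At order $g^0$ this gives, for some real $\epsilon$,
\begin{equation}
H(-\omega)=e^{\epsilon\omega}E(\omega)\ ,
\end{equation}
where $E$ is even, entire and of exponential type, with $E(0)=1$. If $\epsilon$ were zero, $H$ would be even. The series $L=\sum_nH^{(n)}(0)z^{-n-1}$ would then be purely imaginary at $z=iY$ for large $Y$, contradicting $p(Y)>0$. Hence $\epsilon\ne0$.

At order $g^2$, put $a=\epsilon+d$ and $a'=\epsilon+d'$. The normalised bracket in \eqref{lnZ} replaces $d^{\,j}d'^{\,n}$ by $E^{(j)}E^{(n)}/E^2$, which has the parity of $j+n$. Its odd part thus comes from the terms of $P$ of odd total degree in $(\omega,d,d')$. These are
\begin{equation}
\frac23\epsilon^3\omega+\epsilon\omega(d^2+d'^2)+\epsilon(d+d')+\frac{\epsilon\omega^2}{6}(d-d')^2(d+d')\ .
\end{equation}
Making the replacement and dividing by $2\epsilon$, we obtain, for some constant $\lambda$,
\begin{equation}
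\frac{E'}{E}+\omega\,\frac{E''}{E}+\frac{\omega^2}{6}\left(\frac{E''}{E}\right)'=\lambda\omega\ .
\label{final}
\end{equation}
This holds near $\omega=0$, and hence throughout the complex plane as an identity of meromorphic functions.

Suppose that $E(\omega_0)=0$. Then $\omega_0\neq0$, and the first term of \eqref{final} has a simple pole there. If $E''/E$ is regular at $\omega_0$, nothing cancels this pole. If $E''/E$ has a pole of order $n\ge1$, the third term has a pole of order $n+1$, which neither of the other terms can cancel. So $E$ has no zeros.

A zero-free entire function of exponential type is the exponential of a linear function. Since $E$ is even and $E(0)=1$, we get $E=1$. Therefore $h(k)=e^{-\epsilon k}$ for $k\ge0$, and boundedness of $h$ forces $\epsilon>0$. Thus $f=f_\epsilon$, which proves (iii).

\section{Discussion}\label{sec:disc}

Confinement to the Rindler wedge was known to be sufficient for a response at the Unruh temperature \cite{DBM,LeeFuentes,Kolekar,Perche}. We have shown that it is also necessary for every non-negative profile. For profiles of either sign that vanish on an open set behind the horizon, it is necessary for thermality at any temperature. This confirms, for these whole classes, the suggestion of \cite{Kolekar} that leaking is what spoils the usual Unruh response. Formula \eqref{master} explains why a very small leak can matter: relative to the confined amplitude, the leaking amplitude is weighted by $e^{\pi\omega/g}$. At a fixed frequency, on the other hand, a small $\|A_-\|$ changes the rate only slightly.

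The question raised in \cite{Kolekar} has a two-part answer. At a given acceleration the Lorentz function is one of infinitely many thermal leaking profiles, some of them isotropic. By \eqref{lorentz}, it acts as a pointlike detector boosted through the imaginary rapidity $i\delta$. The profiles \eqref{family} arise when the same imaginary boost is applied to a whole confined detector, and the rate is then simply multiplied by $e^{2\delta\omega/g}$. If, however, one fixed non-negative isotropic profile is to leak and remain thermal while the acceleration is varied, it must be the Lorentz function. Example \eqref{transverse} shows that isotropy is needed for this conclusion, and example \eqref{two} shows that one acceleration is not enough.

Our results concern the response \eqref{rate}. As stressed in \cite{Kolekar}, the Fermi-Walker time runs backwards behind the horizon, so a leaking profile need not describe a realisable body, and the raised temperatures should be read as properties of the smearing. We have not listed all the thermal profiles at a fixed acceleration: analyticity behind the horizon is necessary, but the Gaussian shows that it is not sufficient. Nor have we decided whether a non-negative isotropic leaking profile other than the Lorentz function can be thermal at two distinct accelerations.

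\end{document}
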